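\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:several}}
\newtheorem*{thmC}{Theorem~\ref{thm:weave}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bdry}{\partial}
\newcommand{\calR}{\mathcal R}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\SFH}{\mathit{SFH}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{Norm-reducing slopes and the faces of the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a boundary component of a compact, orientable $3$--manifold with toroidal boundary. We show that at most one Dehn filling slope can reduce the Thurston norm on any one closed face of the norm ball, whatever the winding numbers of the classes involved. If the ball has $f$ top-dimensional faces, it follows that at most $\lceil f/4\rceil$ slopes are norm-reducing. This sharpens a finiteness theorem of Baker and Taylor. No bound independent of the manifold exists. For hyperbolic manifolds, we also extend the finiteness theorem to simultaneous fillings of any collection of cusps.
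\end{abstract}

\maketitle

\section{Introduction}

For how many slopes can Dehn filling lower the Thurston norm?

Let $N$ be a compact, connected, oriented $3$--manifold whose boundary is a union of tori, and let $T$ be one of them. Write $N_T(b)$ for the filling along a slope $b\subset T$ and $K_b$ for its core. Intersecting surfaces with $N$ defines an injection
\[\rho_b\colon H_2(N_T(b),\bdry N_T(b);\R)\to H_2(N,\bdry N;\R).\]
For $z=\rho_b(\hat z)$, set $\wind_{K_b}(\hat z)=|[K_b]\cdot\hat z|$. Capping off a boundary curve raises Euler characteristic by one, so the expected relation between the Thurston norms is
\[x(z)=x(\hat z)+\wind_{K_b}(\hat z).\tag{$\dagger$}\]
We call $z$ \textbf{norm-reducing} for $b$ if
\[x(z)>x(\hat z)+\wind_{K_b}(\hat z),\tag{$\ddagger$}\]
and let $\calR(N,T)$ be the set of slopes that have a norm-reducing class. Baker and Taylor \cite{BT} use this term for any failure of ($\dagger$). For irreducible $N$ the two meanings agree unless $N_T(b)$ has an $S^1\times D^2$ or $S^1\times S^2$ summand \cite[Lemma 1.1]{BT}. Corollary~\ref{cor:equality} accounts for those slopes.

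Gabai showed that a fixed class of winding number zero is norm-reducing for at most one slope \cite[Corollary 2.4]{G2}. Sela bounded the number of slopes that reduce some class of winding number zero by the number of faces of the norm ball of $H_2(N,\bdry N-T)$ \cite{Sela}. Baker and Taylor allowed all winding numbers. They proved that ($\dagger$) fails for only finitely many slopes when $N$ is irreducible, $\bdry$--irreducible, and neither $T^2\times I$ nor a cable space \cite[Theorem 4.6]{BT}. Their bound is quadratic in the norms of two auxiliary classes \cite[Corollary 4.4]{BT}.

More is known for link exteriors. Call a class a \textbf{corner} if it is not in the open cone over a top-dimensional face of the norm ball, and let $f$ be the number of such faces. Suppose $N$ has non-degenerate norm and is the exterior of a two-component link with non-zero linking number in a rational homology sphere. Gabai and Rasmussen independently showed that norm-reducing classes are then corners; see Miller \cite[Theorem 2.11]{Mi}. In that setting this gives $|\calR(N,T)|\le f/2$. Cigna \cite{Ci} has a related result for classes of winding number zero in link exteriors in $S^3$.

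Our main theorem says that Gabai's conclusion, a single slope, holds on an entire closed face and for all winding numbers.

\begin{thmA}
Let $N$ be a compact, connected, orientable $3$--manifold whose boundary is a union of tori, and let $T$ be a component of $\bdry N$.
\begin{enumerate}
\item If $z_1$ and $z_2$ are norm-reducing for slopes $b_1$ and $b_2$ in $T$, and $x(z_1+z_2)=x(z_1)+x(z_2)$, then $b_1=b_2$.
\item If $z$ is norm-reducing for $b$, and $b\ne0$ in $H_1(N;\R)$, then $z$ is a corner.
\item $|\calR(N,T)|\le\lceil f/4\rceil$.
\end{enumerate}
\end{thmA}

The case $z_1=z_2$ of (1) is Gabai's theorem, and (2) removes the hypotheses from the theorem of Gabai and Rasmussen. Part (3) halves the bound $f/2$ even in their setting.

The proof uses sutured Floer homology. Near a vertex of the Floer polytope, rotating the sutures on $T$ induces maps between Floer groups. A norm-reducing slope forces these maps to be isomorphisms everywhere except across one direction. Two such slopes would make a full turn an isomorphism, which Giroux torsion forbids. The bookkeeping was suggested by the immersed curves of Hanselman, Rasmussen, and Watson \cite{HRW}, although we do not use their theorems. Rasmussen's unpublished argument also uses Floer homology, according to \cite{Mi}.

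Applying a one-torus theorem repeatedly does not control fillings of several tori, because the slopes excluded at each step depend on the earlier choices. For hyperbolic manifolds this dependence can be removed.

\begin{thmB}
Let $N$ be a compact, orientable $3$--manifold whose interior has a finite volume hyperbolic metric. Each boundary torus carries a finite set of slopes with the following property. If $M$ is obtained by filling any collection of boundary tori along slopes outside these sets, with cores $K_1,\dots,K_m$, then every $\hat z\in H_2(M,\bdry M;\R)$ and its restriction $z$ to $N$ satisfy
\[x(z)=x(\hat z)+\sum_i\wind_{K_i}(\hat z).\]
\end{thmB}

The closest earlier result is due to Miller \cite{Mi}. She fills all components of a link with pairwise non-zero linking numbers in a rational homology sphere. For three or more components she assumes that a partial filling has non-degenerate norm.

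Finally, in contrast with non-hyperbolic slopes, neither the number of norm-reducing slopes nor the distance between them has a universal bound.

\begin{thmC}
Every finite set of slopes on a torus $T$ is contained in $\calR(N,T)$ for some finite volume hyperbolic $N$ having $T$ as a boundary component.
\end{thmC}

The bound $\lceil f/4\rceil$ is attained by the Whitehead link. We have not shown that it is attained for arbitrarily large $f$.

\section{Preliminaries}

\subsection{Notation and conventions}
We identify $H_2(N,\bdry N;\R)$ with $H^1(N;\R)$ and write $z(c)$ for the value of $z$ on $c\in H_1(N;\R)$. An oriented slope is a primitive element of $H_1(T;\Z)$, and the same letter denotes its image in $H_1(N;\R)$. A slope is \textbf{null} if this image is zero. At most one slope in $T$ is null. The image of $\rho_b$ is $\{z: z(b)=0\}$. If $(a,b)$ is a basis of $H_1(T;\Z)$, then $\wind_{K_b}(\hat z)=|z(a)|$.

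A surface is \textbf{coherent} if its boundary curves on each torus are essential and coherently oriented. Every integral class has a coherent norm-minimizing representative.

\subsection{Thurston norm}
The seminorm $x$ is the maximum of finitely many integral linear forms \cite{Th}. By a \textbf{Thurston cone} we mean a maximal closed cone on which $x$ is linear. If $x\ne0$ there are $f$ of them, and $f$ is even. Two classes lie in a common Thurston cone exactly when $x$ is additive on them.

The norm is additive under connected sum. Hence ($\ddagger$) depends only on the prime summand of $N$ containing $T$, and it suffices to prove Theorem~\ref{thm:main} for that summand. If $x=0$, no class is norm-reducing. Until Section~\ref{sec:several} we therefore assume that $N$ is irreducible and $x\neq0$. In particular $N$ is not a solid torus.

\subsection{Sutured Floer homology}
We use Juh\'asz's sutured Floer homology \cite{J1} with $\Z/2$ coefficients. On each boundary torus $T_j\ne T$ fix a slope $s_j$. These will be chosen in the proof of Theorem~\ref{thm:main}. Let $\gamma_\theta$ consist of two sutures of slope $s_j$ on each $T_j$ and two of slope $\theta$ on $T$. Put
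\[H(\theta)=H(-\theta)=\SFH(-N,-\gamma_\theta).\]
The direction of the sutures trivializes the plane field along $\bdry N$ that is used to define relative $\mathrm{Spin}^c$ structures. Half the Poincar\'e dual of the relative first Chern class then gives a finite decomposition
\[H(\theta)=\bigoplus_{\xi\in H_1(N;\R)}H(\theta,\xi).\]
Define
\[h(z)=\tfrac12\Big(x(z)+\sum_j|z(s_j)|\Big),\]
and let $P\subset H_1(N;\R)$ be the convex polytope with $h(z)=\max_P z$.

\begin{lemma}\label{lem:support}
The convex hull of $\{\xi:H(\theta,\xi)\ne0\}$ is $P+[-\theta/2,\theta/2]$.
\end{lemma}

\begin{proof}
For an irreducible balanced sutured manifold with toroidal boundary, the width of the support of $\SFH$ in the direction $z$ is the sutured Thurston norm of $z$ \cite[Proposition 7.7]{FJR}. (The non-vanishing theorem behind this holds over $\Z/2$ \cite{J2}.) That norm is the minimum of $\sum_i\max\{0,\frac12|S_i\cap\gamma_\theta|-\chi(S_i)\}$ over surfaces representing $z$, with components $S_i$. Since $N$ has no essential sphere or disc, it equals $2h(z)+|z(\theta)|$. Reversing the orientations of the sutures is realized by an isotopy, so conjugation symmetry makes the support invariant under $\xi\mapsto-\xi$. The maximum of $z$ on the support is therefore $h(z)+|z(\theta)|/2$.
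\end{proof}

The next lemma is the only way in which ($\ddagger$) enters the Floer-theoretic argument.

\begin{lemma}\label{lem:constant}
Let $z$ be norm-reducing for $b$, and let $(a,b)$ be a basis of $H_1(T;\Z)$ with $z(a)\ge0$. If $z(\xi)=h(z)-z(a)/2$, then the dimension of
\[\bigoplus_{u\in\xi+\R b}H(a+nb,u)\]
is independent of $n\in\Z$.
\end{lemma}

\begin{proof}
Let $c$ be a copy of $b$ pushed into $N$, framed by $T$. One of the $\pm1$ surgeries on $c$ turns $(N,\gamma_{a+nb})$ into $(N,\gamma_{a+(n+1)b})$. The $0$ surgery gives $N_T(b)\#V$, where $V$ is a solid torus with two longitudinal sutures. The surgery exact triangle for sutured manifolds \cite{GW} thus relates $H(a+nb)$, $H(a+(n+1)b)$, and $\SFH(-(N_T(b)\#V))$.

An integral class $y$ with $y(b)=0$ is represented by a surface disjoint from $c$. This surface persists through the surgery cobordisms, so the three maps preserve the value of $y$ on the grading. Hence the triangle splits over $H_1(N;\R)/\R b$. It suffices to show that the third term vanishes over $\xi+\R b$.

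The group $\SFH(V)$ lies in grading $0$. By the connected sum formula \cite[Proposition 9.15]{J1}, the gradings in the third term are sums of gradings from the prime summands of $N_T(b)$. Apply Lemma~\ref{lem:support}, whose proof does not need $x\ne0$, to the summands with incompressible boundary. For a solid torus summand with sutures of slope $s$, the gradings satisfy $|y(\cdot)|\le|y(s)|/2$ for all $y$, by direct computation \cite{FJR}. For a closed summand, the adjunction inequality gives $|y(\cdot)|\le x(y)/2$ \cite[Theorem 7.1]{OS}. Adding these bounds, $z$ takes values at most
\[\tfrac12\Big(x(\hat z)+\sum_j|z(s_j)|\Big)\]
on the support of the third term. By ($\ddagger$), this is less than $h(z)-z(a)/2=z(\xi)$.
\end{proof}

\section{A key theorem from contact topology}

Here we assemble results of Honda \cite{Ho}, Honda--Kazez--Mati\'c \cite{HKM}, and Ghiggini--Honda--Van Horn-Morris \cite{GHV} in the form we need. Let $t\in\R$ be an angle coordinate on the circle of directions in $H_1(T;\R)$. Call $t$ \textbf{rational} if its direction contains a primitive class, and denote that class by $\theta_t$.

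\begin{theorem}\label{thm:rotation}
For a suitable orientation of the circle there are maps
\[\Psi_{t,t'}\colon H(\theta_t,v+\theta_t/2)\to H(\theta_{t'},v+\theta_{t'}/2),\]
defined for all $v\in H_1(N;\R)$ and rational $t<t'$, and invariant under translation by $2\pi$, with these properties.
\begin{enumerate}
\item $\Psi_{t',t''}\circ\Psi_{t,t'}=\Psi_{t,t''}$.
\item If $t'-t<\pi$ and $\theta=\theta_t$, $\theta'=\theta_{t'}$ form a basis, there is an exact triangle
\[H\big(\theta,v+\tfrac\theta2\big)\xrightarrow{\Psi_{t,t'}}H\big(\theta',v+\tfrac{\theta'}2\big)\to H\big(\theta'-\theta,v+\tfrac{\theta+\theta'}2\big)\to H\big(\theta,v+\tfrac\theta2\big).\]
\item If $t'-t>2\pi$, then $\Psi_{t,t'}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Give $T\times\R$ the standard rotating contact structure, parametrized so that $T\times\{t\}$ is linearly foliated in the direction $t$. For rational $t$, perturb this torus to a convex torus with two dividing curves of slope $\theta_t$. Any finitely many of these perturbations can be made disjointly, which is all that we will use. The layer between two such tori does not depend on the perturbations, and its relative Euler class is dual to $\pm(\theta_{t'}-\theta_t)$ \cite{Ho}. We coorient the contact structure so that the sign is positive.

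Attaching this layer to $N$ along $T$ induces a gluing map $H(\theta_t)\to H(\theta_{t'})$ \cite[Theorem 1.1]{HKM}. A gluing map shifts the grading by half the Euler class, so this one restricts to a map $\Psi_{t,t'}$ as stated. Property (1) is the composition law for gluing maps.

In (2) the layer is a basic slice, so it is a single bypass attachment. Honda's bypass exact triangle \cite[Theorem 6.2]{EVZ} continues it by two further bypass attachments. These are basic slices from $\theta'$ to $\theta'-\theta$ and from $\theta'-\theta$ to $-\theta$, with Euler classes dual to $\pm\theta$ and $\pm\theta'$. All three bypasses are attached within one disc. The union of the three layers is therefore invariant outside a ball, and the three Euler classes sum to zero in $H_1(T)$. They must be $\theta'-\theta$, $\theta$, and $-\theta'$, which gives the stated gradings.

In (3) the layer has Giroux $2\pi$--torsion. By \cite[Lemma 5 and the proof of Theorem 1]{GHV}, its interior contains a copy $Z$ of $T^2\times I$ with convex boundary whose contact invariant $EH(Z)$ is zero. Attach the layer in two stages: first add $Z$ as a disjoint component, and then add the rest. The composition law applies also to pieces that miss the outer boundary, as one piece does at the second stage \cite{JZ}. The first stage induces $y\mapsto y\otimes EH(Z)=0$.
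\end{proof}

\section{The Thurston norm under Dehn filling}

\subsection{Filling one torus}
Fix a vertex $v$ of $P$ and let
\[C_v=\{z: z(v)=h(z)\}.\]
This is a convex cone with non-empty interior. For $p,q\in H_1(T;\Z)$ with $q-p$ primitive, attach to the segment from $p$ to $q$ the group
\[H[p,q]=H\big(q-p,\,v+\tfrac{p+q}2\big).\]
Apply Theorem~\ref{thm:rotation}(2) with $v+p$ in place of $v$. It shows that the three sides of any lattice triangle $(p,q,r)$ of area $1/2$ fit into an exact triangle. In particular, if one side vanishes then the other two are isomorphic.

Write $A_t=H[0,\theta_t]$. Call an interval $[t,t']$ with rational endpoints \textbf{invertible} if $\Psi_{t,t'}\colon A_t\to A_{t'}$ is an isomorphism of non-zero spaces. Let $D_v$ be the set of directions that lie in the interior of no invertible interval.

\begin{lemma}\label{lem:outer}
Let $z\in C_v$.
\begin{enumerate}
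\item If $z(p)>0$ and $z(q)>0$, then $H[p,q]=0$.
\item If $z(\theta_t)>0$, then $A_t\ne0$.
\item An interval with rational endpoints on whose directions $z$ is positive is invertible. Hence $z\le0$ on $D_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the value of $z$ on $v+(p+q)/2$ exceeds $h(z)+|z(q-p)|/2$, so Lemma~\ref{lem:support} applies. In (2), perturb $z$ into the interior of $C_v$. Then $v+\theta_t/2$ is the unique maximum of $z$ on $P+[-\theta_t/2,\theta_t/2]$. It is thus a vertex of that polytope and lies in the support. For (3), subdivide the interval so that consecutive directions form bases. Each step is an isomorphism by (1) and Theorem~\ref{thm:rotation}(2), and the groups are non-zero by (2).
\end{proof}

\begin{lemma}\label{lem:nonempty}
$D_v$ is non-empty.
\end{lemma}

\begin{proof}
Suppose $t_1<t_2<t_3<t_4$, with $[t_1,t_3]$ and $[t_2,t_4]$ invertible. The first condition makes $\Psi_{t_2,t_3}$ surjective and the second makes it injective. So all three consecutive maps are isomorphisms, and $[t_1,t_4]$ is invertible.

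If $D_v$ were empty, the interiors of finitely many invertible intervals would cover $[0,3\pi]$. Take a minimal such cover. Applying the previous paragraph repeatedly shows that its union is invertible. This contradicts Theorem~\ref{thm:rotation}(3).
\end{proof}

The counting argument in the next proof follows the familiar stabilization of middle gradings as the sutures twist; compare \cite{EVZ,LY}.

\begin{lemma}\label{lem:halfturn}
Let $z\in C_v$ be norm-reducing for a slope $b$ that is not null. Orient $b$ so that some class in $C_v$ is positive on it. If $(a,b)$ is a basis with $z(a)\ge0$, then for all large $n$ the interval of length less than $\pi$ between $-a-nb$ and $b$ is invertible. Moreover, $D_v=\{-b\}$.
\end{lemma}

\begin{proof}
Such an orientation exists because $C_v$ has interior and $b$ is not null. Put
\[G(n,m)=H[-a-nb,\,mb]=H\big(a+(n+m)b,\ v-\tfrac a2+\tfrac{m-n}2b\big).\]
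For $m\ge1$, Lemma~\ref{lem:outer}(1) gives $H[mb,(m+1)b]=0$, so $G(n,m)\cong G(n,m+1)$. Since $H(b)$ has finite support and $b$ is not null, there is an $n_0$ such that
\[H[-a-nb,\,-a-(n+1)b]=H\big(b,\,v-a-(n+\tfrac12)b\big)=0\qquad(n\ge n_0).\]
For these $n$ we have $G(n,m)\cong G(n+1,m)$. Thus all the groups $G(n,m)$ with $n\ge n_0$ and $m\ge1$ have the same dimension $g$.

For fixed $r$, the groups $G(n,r-n)$ with $n_0\le n<r$ are distinct summands of
\[\bigoplus_{u\in v-a/2+\R b}H(a+rb,u).\]
This space therefore has dimension at least $(r-n_0)g$. By Lemma~\ref{lem:constant} its dimension is independent of $r$, so $g=0$.

In particular $H[-a-nb,b]=0$ for $n\ge n_0$. The triangle $(0,-a-nb,b)$ shows that the map $\Psi$ between $H[0,-a-nb]$ and $H[0,b]$ is an isomorphism. The latter group is non-zero by Lemma~\ref{lem:outer}(2). This proves the first claim.

As $n\to\infty$, these intervals exhaust the open half circle on the side of $\R b$ containing $-a$. So $D_v$ misses that half circle. If $z(a)>0$, it misses the other one by Lemma~\ref{lem:outer}(3). If $z(a)=0$, it misses the other one by the same argument with $-a$ in place of $a$. Finally, $b\notin D_v$ by Lemma~\ref{lem:outer}(3), and $D_v$ is non-empty.
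\end{proof}

\begin{proposition}\label{prop:one}
At most one slope in $T$ has a norm-reducing class in $C_v$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:halfturn}, a non-null slope with such a class is determined by $D_v$. It remains to rule out a null slope $\lambda$ with norm-reducing class $z\in C_v$, together with a slope $b\ne\lambda$ with norm-reducing class $z'\in C_v$.

In that situation $b$ spans the image of $H_1(T;\R)$ in $H_1(N;\R)$, so $z'$ vanishes on $H_1(T)$. Orient $b$ as in Lemma~\ref{lem:halfturn} and measure angles from $b$. That lemma applies to $z'$ with both signs of $a$. Hence there are $t_-<\pi<t_+$, as close to $\pi$ as we like, such that $[0,t_-]$ and $[t_+,2\pi]$ are invertible. By Lemma~\ref{lem:outer}(3), so is $[2\pi,2\pi+\epsilon]$ for a suitable small $\epsilon>0$. Since $\Psi_{0,2\pi+\epsilon}=0$, we get $\Psi_{t_-,t_+}=0$. It follows that
\[\Psi_{t,t'}\colon A_t\to A_{t'}\ \text{ is zero whenever }t<\pi<t'.\tag{$*$}\]

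Orient $\lambda$ so that its angle $\tau$ lies in $(\pi,2\pi)$. When $t_+<\tau$, the isomorphism $\Psi_{t_+,2\pi}$ factors through $A_\tau$. Thus $A_\tau\ne0$.

Choose a basis $(a,\lambda)$ with $a$ on the same side of $\R\lambda$ as $b$. Then $a$ is a positive multiple of $b$ in $H_1(N;\R)$. Since $-b\in D_v$, Lemma~\ref{lem:outer}(3) gives $z(a)\ge0$. By Lemma~\ref{lem:constant},
\[d_n=\dim H(a+n\lambda,\,v-a/2)\]
is independent of $n$.

For large $n$, the angle of $-a-n\lambda$ lies in $(\tau-\pi,\pi)$. By ($*$), the triangle $(0,-a-n\lambda,\lambda)$ yields a short exact sequence
\[0\to A_\tau\to H[-a-n\lambda,\lambda]\to H[0,-a-n\lambda]\to0.\]
As $\lambda$ is null, the last two groups have dimensions $d_{n+1}$ and $d_n$. Therefore $A_\tau=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $N$ be a compact, connected, orientable $3$--manifold whose boundary is a union of tori, and let $T$ be a component of $\bdry N$.
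\begin{enumerate}
\item If $z_1$ and $z_2$ are norm-reducing for slopes $b_1$ and $b_2$ in $T$, and $x(z_1+z_2)=x(z_1)+x(z_2)$, then $b_1=b_2$.
\item If $z$ is norm-reducing for $b$, and $b\ne0$ in $H_1(N;\R)$, then $z$ is a corner.
\item $|\calR(N,T)|\le\lceil f/4\rceil$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $y_1$ and $y_2$ are rational classes in a common Thurston cone. Choose each slope $s_j$ so that $y_1(s_j)=0$. Then $h(y_1+y_2)=h(y_1)+h(y_2)$, so $y_1$ and $y_2$ lie in $C_v$ for some vertex $v$ of $P$.

(1) Thurston cones are rational polyhedra, and ($\ddagger$) is an open condition on $\{z:z(b)=0\}$. We may therefore assume that $z_1$ and $z_2$ are rational. They then lie in a common $C_v$, and Proposition~\ref{prop:one} applies.

(2) Suppose $z$ is interior to a Thurston cone. Again we may take $z$ rational. Choose a small rational class $y$ with $y(b)>0$ such that $z\pm y$ lie in that cone. Some $C_v$ contains $z+y$ and $z-y$, and hence $z$. By Lemma~\ref{lem:halfturn}, $D_v$ contains $b$ or $-b$. But $z+y$ is positive on $b$ and $z-y$ is positive on $-b$, contrary to Lemma~\ref{lem:outer}(3).

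(3) If $z$ is norm-reducing for $b$, then so is $-z$. Since $x(z)>0$, no Thurston cone contains both. So $b$ has norm-reducing classes in at least two Thurston cones. If $b$ is not null, then $z$ and $-z$ each lie in at least two cones by (2), for a total of at least four. By (1), different slopes use different cones. At most one slope is null, so $4|\calR(N,T)|-2\le f$. Since $f$ is even, the bound follows.
\end{proof}

We can now count every slope at which ($\dagger$) fails, as in \cite[Theorem 4.6]{BT}.

\begin{corollary}\label{cor:equality}
Suppose also that $N$ is irreducible and is not a solid torus, $T^2\times I$, or a cable space. For all but at most $\lceil f/4\rceil+6$ slopes in $T$, equality {\rm($\dagger$)} holds for every class.
\end{corollary}

\begin{proof}
If ($\dagger$) fails and $b\notin\calR(N,T)$, then $N_T(b)$ has an $S^1\times D^2$ or $S^1\times S^2$ summand \cite[Lemma 1.1]{BT}. So it is reducible or a solid torus. There are at most three reducible fillings \cite{GL}, and at most three solid torus fillings \cite[\S2.4]{CGLS}.
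\end{proof}

\subsection{Filling several tori}\label{sec:several}
In this subsection $N$ is hyperbolic. We use two facts from \cite{G1}. First, a coherent surface without sphere or disc components is incompressible and norm-minimizing exactly when the sutured manifold obtained by cutting an irreducible manifold along it is taut. Second, decomposing along product discs, or product annuli with essential cores, preserves tautness in both directions \cite[Lemma 3.12]{G1}.

We also use the guts of Agol and Zhang \cite{AZ}. For a primitive class $z$, let $F$ be a maximal union of disjoint, non-parallel, coherent norm-minimizing surfaces, each representing $z$ and having no null-homologous union of components. Cut $N$ along $F$, decompose along a maximal family of product annuli and discs, and discard the product components. What remains is the \textbf{guts} $G(z)$. By \cite[Theorems 1.1 and 1.2]{AZ}:
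\begin{itemize}
\item $G(z)$ is well defined up to isotopy in $N$.
\item $G(y)$ is isotopic to $G(z)$ if the rays of $y$ and $z$ meet an open segment, in an open face of the norm ball, whose endpoints do not have opposite orientations on any boundary torus.
\end{itemize}

The manifold $N$ cut along $F$ is $G(z)\cup(\Sigma\times I)$, glued along the annular sutures of $G(z)$. Here $\Sigma\times I$ consists of the discarded products together with neighborhoods of the decomposing surfaces and of the original annular sutures. The boundary tori on which $z$ vanishes are the toral sutures of $G(z)$.

The annular sutures of $G(z)$ are essential in $N$. Otherwise one would bound a disc in $F$, and an innermost such disc would be a component of $R_\pm(G(z))$ or of $\Sigma$. The first is impossible because $G(z)$ is taut and has no product component. The second is impossible because each component of $\Sigma$ with boundary contains a curve parallel to $\bdry F$ or the core of a decomposing annulus.

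\begin{theorem}\label{thm:several}
Let $N$ be a compact, orientable $3$--manifold whose interior has a finite volume hyperbolic metric. Each boundary torus carries a finite set of slopes with the following property. If $M$ is obtained by filling any collection of boundary tori along slopes outside these sets, with cores $K_1,\dots,K_m$, then every $\hat z\in H_2(M,\bdry M;\R)$ and its restriction $z$ to $N$ satisfy
\[x(z)=x(\hat z)+\sum_i\wind_{K_i}(\hat z).\]
\end{theorem}

\begin{proof}
Choose a homology basis on each boundary torus. Subdivide the open cones over the faces of all dimensions according to the signs ($+$, $-$, or $0$) of a class on these basis curves. This gives finitely many relatively open rational cones. Within each, the primitive classes have isotopic guts and vanish on the same tori. Pick a primitive class $z_j$ in each, with surface $F_j$ and guts $G_j$.

Fix disjoint horoball neighborhoods of the cusps. By the hyperbolic Dehn filling theorem \cite[Theorem 5.8.2]{Th2}, long fillings are hyperbolic and a fixed non-trivial element of $\pi_1(N)$ survives in them. So we may choose
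\[L>6+6\max_j|\chi(F_j)|\]
such that any filling along slopes longer than $L$ is hyperbolic and keeps the annular sutures of every $G_j$ homotopically non-trivial. Exclude the slopes of length at most $L$.

By homogeneity and continuity we may assume $z$ is primitive. Let $F$ be its surface and let $z_j$ be the chosen class in its cone. Let $M'$ be obtained from $N$ by performing only those fillings of $M$ that lie on tori where $z$ vanishes. Let $G'$ be $G_j$ with the same tori filled.

We claim that $F_j$ is norm-minimizing in $M'$. Take an incompressible norm-minimizing surface $S\subset M'$ homologous to $F_j$, with no null-homologous components. Isotope it to meet the filling cores in the least number $n$ of points. Then $S\cap N$ is essential, so its boundary curves have total length at most $6|\chi(S\cap N)|$ \cite{Ag,La}. Thus
\[Ln\le6(|\chi(F_j)|+n),\]
which forces $n=0$. So $S$ lies in $N$, where it is homologous to $F_j$, and the claim follows. The components of $F_j$ have negative Euler characteristic, so $F_j$ is also incompressible in $M'$. Hence $M'$ cut along $F_j$ is taut. Decomposing along the annular sutures of $G_j$ shows that $G'$ is taut.

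Now cap off $F$ to a surface $\hat F\subset M$. It has no disc component because $\bdry M$ is incompressible. It has no sphere component, because such a sphere would meet a core coherently and be non-separating. Cutting $M$ along $\hat F$ gives $G'\cup(\hat\Sigma\times I)$, where $\hat\Sigma$ is $\Sigma$ capped off along the filled tori. The gluing annuli have homotopically non-trivial cores in $M$, so this sutured manifold is taut. Therefore $\hat F$ is norm-minimizing. If $[F]=kz$, coherence gives
\[k\,x(z)=-\chi(F)=-\chi(\hat F)+k\sum_i\wind_{K_i}(\hat z)=k\Big(x(\hat z)+\sum_i\wind_{K_i}(\hat z)\Big).\qedhere\]
\end{proof}

\begin{remark}
Hyperbolicity cannot simply be dropped. Let $N$ be the product of a pair of pants and a circle. Filling two boundary tori along any slopes at distance one from the fiber gives a solid torus. The class of its meridian disc has $x(z)=1$, while the two winding numbers add up to $2$.
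\end{remark}

\section{Norm-reducing slopes of woven links}

\begin{theorem}\label{thm:weave}
Every finite set of slopes on a torus $T$ is contained in $\calR(N,T)$ for some finite volume hyperbolic $N$ having $T$ as a boundary component.
\end{theorem}

\begin{proof}
Let the slopes be $b_1,\dots,b_k$. Enlarging the set, assume $k\ge2$. On a flat torus choose thin straight annuli $B_i$ of slope $b_i$, no three of which meet. Write $\bdry B_i=\ell_i\cup\ell_i'$. These $2k$ geodesics cut the torus into discs. Coloring a disc by the parity of the number of annuli containing it gives a checkerboard coloring. We may therefore choose crossings to obtain an alternating diagram of a link $L\subset T^2\times[0,1]$. Let $N$ be the exterior of $L$, and let $T=T^2\times\{0\}$.

The curves lift to straight lines in the plane. So a disc whose boundary meets the diagram transversely in two points contains a single arc and no crossing. An alternating link in $T^2\times I$ whose diagram has this property and has disc regions is hyperbolic \cite[Theorems 1 and 2]{Ad}. Thus $N$ is hyperbolic.

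Fix $i$ and put $n=2\sum_{j\ne i}\Delta(b_i,b_j)$, where $\Delta$ denotes the distance between slopes. Let $E$ and $E'$ be the vertical annuli running from $\ell_i$ and $\ell_i'$ down to $T$, oriented oppositely. Each of $\ell_i,\ell_i'$ has $n$ crossings and is the overstrand at half of them. So each of $E,E'$ is punctured $n/2$ times by $L$. Let $z$ be the class of $(E\cup E')\cap N$. It vanishes on $H_1(T)$. In $N_T(b_i)$ the two annuli cap off to discs with $n/2\ge1$ punctures each, so
\[x(\hat z)\le n-2\qquad\text{and}\qquad\wind_{K_{b_i}}(\hat z)=0.\]

It remains to show that $x(z)\ge n$. Let $\ell$ be $\ell_j$ or $\ell_j'$ with $j\neq i$. The crossings along $\ell$ come in consecutive pairs, one pair for each passage through an annulus. Since the diagram alternates and $\ell$ always traverses $B_i$ in the same direction, $\ell$ always passes under the same one of $\ell_i,\ell_i'$, and over the other. Hence its algebraic intersection number with $E\cup E'$ is $\pm\Delta(b_i,b_j)$.

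Let $S$ be a coherent norm-minimizing surface for $z$ without sphere components. Its boundary consists of a longitude of each of $\ell_i$ and $\ell_i'$, together with exactly $n$ meridians of the other components. Cap off the meridians to obtain a surface $\bar S\subset T^2\times I$. No component of $\bar S$ is a disc, since $\ell_i$ and $\ell_i'$ are essential. No component is a sphere, since it would be null-homologous and yet meet some component of $L$ coherently. Thus $\chi(\bar S)\le0$, and
\[x(z)\ge-\chi(S)=n-\chi(\bar S)\ge n.\]
So $z$ is norm-reducing for $b_i$.
\end{proof}

\begin{remark}
The norm ball of the Whitehead link exterior has four faces \cite{Th}. Filling one component along its meridian lowers the norm of a spanning surface for the other from $1$ to $0$, with winding number zero. Here $|\calR(N,T)|=\lceil f/4\rceil=1$.
\end{remark}

\begin{question}
For every $k$, is there a manifold with $k$ norm-reducing slopes on one torus and $f\le4k$?
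\end{question}

\end{document}
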